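\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{\large\bf Charm Rescattering In $B_s\to\gamma\gamma$ Decay:\\
The CP-Even Annihilation Amplitude In QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The absorptive amplitude for $B_s\to D_s\bar D_s\to\gamma\gamma$ is CP-even, and meson-loop estimates of it differ by a factor of $30$. Its part with both photons attached to charm vanishes at the order to which QCD factorization has been carried. We calculate the first non-vanishing terms, which include all charmed intermediate states and need no form factor model. The two-loop absorptive part and the leading soft-gluon correction are obtained in closed form, exactly in $m_c/m_b$. Together they are about one third of the corresponding point-hadron value and ten times the value from Mitra's quark level form factor. They also exceed the known leading-power absorptive term, and have the opposite sign. For a massless loop quark the two-loop amplitude contains a collinear logarithm, so the accepted factorization of these graphs into $f_B$ times a hard coefficient fails for the up-quark loop.
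\end{abstract}

\section{Introduction: Meson Loops VS Quark Loops}

The transition $b\to c\bar cs$ contributes to $B_s\to\gamma\gamma$ through on-shell charmed states. With ${\cal G}=G_FV_{cb}V_{cs}^*/\sqrt2$ and $M=m_{B_s}$, write the CP-even amplitude as
\begin{equation}
{\cal M}=\tfrac i2\,\alpha\,{\cal G}M^2R\;\vec\epsilon_1^{\,*}\!\cdot\vec\epsilon_2^{\,*}.\tag{1.1}
\end{equation}
It gives a branching ratio of about $10^{-7}|R/100\,{\rm MeV}|^2$.

Choudhury and Ellis [1] found $|\im R|\approx54$ MeV from point-like $D_s$ mesons, and much more from $D_s^*$. Liu, Zhang and Zheng [2] corrected the $D_s^*$ term; their values correspond to about $30$ or $120$ MeV, depending on a magnetic coupling. Mitra [3] inserted a Bethe--Salpeter form factor at each photon vertex and found the $D_s$ amplitude multiplied by $0.030$. All these estimates select a few channels and use model vertices. Our aim is to obtain the sum over channels from QCD.

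\subsection{What QCD Factorization Has Supplied}

The amplitude is a quadratic form in the quark charges $e_c$ and $e_s=e_b$. The $D_s$ loop is proportional to $(e_c-e_s)^2$, so $4/9$ of it belongs to the $e_c^2$ term, which we call $R_{cc}$.

The $e_ce_s$ and $e_s^2$ terms begin at leading power in $\Lambda/m_b$. There they are known [4--6] from the two-loop $b\to s\gamma$ matrix element [7]. The soft-gluon effect with one photon on the charm loop is treated in [8,9].

The $e_c^2$ term, called weak annihilation, is known at one loop [4,6]. For the current--current operators that result is purely CP-odd, so it gives $R_{cc}=0$. Bosch and Buchalla [4] studied the two-loop graphs by power counting. To our knowledge these graphs have not been evaluated.

\subsection{Statement Of Results}

Let $z=m_c^2/m_b^2<1/4$, and
\[
\beta=\sqrt{1-4z},\quad \xi_\pm=\frac{1\pm\beta}2,\quad L=\ln\frac{\xi_+}{\xi_-},\quad
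\hat L=L-i\pi,\quad {\cal D}={\rm Li}_2(\xi_+)-{\rm Li}_2(\xi_-).
\]
With $C_2$ the coefficient of $(\bar sc)_{V-A}(\bar cb)_{V-A}$ and $C_F=4/3$, we show that
\begin{equation}
R_{cc}=\frac{C_2e_c^2f_B}{2\pi}\left[\frac{C_F\alpha_s}{4\pi}K(z)+\frac{\lambda_E^2}{m_b^2}\,{\cal E}(z)\right],\tag{1.2}
\end{equation}
where $\lambda_E^2$ is the chromoelectric parameter of the meson [10], and
\begin{align}
\frac{\im K}{\pi}={}&-\Big(\frac{40}3+16z\Big)\beta-\Big(4-\frac{224}3z+96z^2\Big)L
+\Big(\frac{16}3+24z-32z^2\Big){\cal D}\notag\\
&-\Big(\frac2z-\frac{44}3+4z+16z^2\Big)L\ln z-\Big(\frac2z-\frac{32}3-\frac{64}3z\Big)\beta L^2,\tag{1.3}\\
{\cal E}={}&\frac4{9z}+\frac83\left[1+\hat L^2-\frac{2(1-z)}\beta\hat L\right].\tag{1.4}
\end{align}
For $z\to0$ we find
\begin{equation}
\frac{\im K}{\pi}\to\frac{8\pi^2}9-\frac{40}3,\qquad {\rm Re}\,K\sim-2\ln z.\tag{1.5}
\end{equation}
The absorptive part is the quantity estimated in [3]. At general $z$ we leave ${\rm Re}\,K$ as a convergent integral.

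\subsection{Theoretical Basis}

We use the heavy-quark expansion at fixed $z$. Applying it at the physical $B_s$ mass assumes quark--hadron duality, as in [4]. The bracket in (1.2) omits terms of order $\alpha_s^2$, $\alpha_s\Lambda/m_b$ and $\Lambda^3/m_b^3$. Penguin operators are not included.

The reduction of a fermion loop to scalar propagators in a self-dual field is taken from [11]. Light-by-light scattering with two virtual legs was calculated in [12]; we derive a form suited to a second loop integration. The expansion of a charm loop in a soft gluon field follows [13], and was applied to inclusive $B\to X_s\gamma\gamma$ in [14].

Sect.~2 expresses $K$ through two contractions of the charm loop, and Sect.~3 evaluates them. Sect.~4 derives (1.3)--(1.5) and gives the numbers. Sect.~5 summarizes.

\section{Heavy-Quark Framework: The Master Integral}

After a Fierz transformation the current--current Hamiltonian is a product of colour-singlet currents plus
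\[
2C_2{\cal G}\,j^{a\mu}\,\bar c\gamma_\mu(1-\gamma_5)T^ac,\qquad j^{a\mu}=\bar s\gamma^\mu(1-\gamma_5)T^ab.
\]
The singlet part factorizes to our order. Its vector charm current cannot create two photons, and its axial current creates only the CP-odd state. Hence $R_{cc}$ starts with the octet part and one gluon on the charm loop. Furry's theorem removes the axial current from this loop. Since there is no lower-order term, the result is independent of the renormalization scheme.

Set $M=m_b=1$ and use the euclidean convention, with $P=k_1+k_2$, $k_i^2=0$ and $P^2=-1$. Let the gluon and the weak current carry momenta $\ell$ and $q=P-\ell$ into the loop, and put
\[
a=\ell^2,\qquad u=P\cdot\ell,\qquad D=q^2+1=a-2u,\qquad \int_\ell=\int\frac{d^4\ell}{\pi^2}.
\]
Let $\Pi_{\mu\nu}/16\pi^2$ be the four-point vertex in the euclidean effective action of a unit-charge fermion, contracted with the photon polarizations. It obeys $q_\mu\Pi_{\mu\nu}=\Pi_{\mu\nu}\ell_\nu=0$. Including the colour trace $1/2$, and summing over the gluon modes $\ell$,
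\begin{equation}
{\cal M}=\frac{\alpha}{4\pi}e_c^2C_2{\cal G}\;\Pi_{\mu\nu}\,\langle0|T\,j^{a\mu}(0)\,gA^{a\nu}(\ell)|\bar B_s\rangle.\tag{2.1}
\end{equation}
Our conventions are $\partial-igA$ for the covariant derivative and $\langle0|\bar s\gamma^\mu\gamma_5b|\bar B_s\rangle=if_BP^\mu$.

For a hard gluon, the $b$ quark has momentum $P$ and the spectator has momentum zero. Emission from these two lines gives the Minkowski traces
\[
\tfrac14{\rm tr}[\gamma^\mu(2P^\nu-\not\!\ell\gamma^\nu)\not\!P],\qquad
\tfrac14{\rm tr}[\gamma^\nu\!\not\!\ell\gamma^\mu\!\not\!P].
\]
The traces with $\gamma_5$ contribute only to the CP-odd amplitude. Current conservation allows $\ell^\nu\to0$ and $\ell^\mu\to P^\mu$. In euclidean notation the two traces then become $P_\mu P_\nu\pm u\delta_{\mu\nu}$. Their common factor is $if_BC_F\alpha_s/4\pi$. This gives the first term of (1.2), with
\begin{equation}
K=K_b+K_s=\int_\ell\frac{\Pi_{PP}+u\Pi_{\mu\mu}}{aD}+\int_\ell\frac{\Pi_{PP}-u\Pi_{\mu\mu}}{a^2}.\tag{2.2}
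\end{equation}
Here $\Pi_{PP}=P_\mu P_\nu\Pi_{\mu\nu}$, and the product of polarizations is set to $1$. The integral is real for $z>1/4$ and is continued with $z\to z-i0$.

\section{Exact Evaluation Of The Charm Loop}

The photons have equal helicities, so their field $F$ is self-dual. Choose the polarizations transverse to $k_1$ and $k_2$. In the contractions needed, $\epsilon_1^i\epsilon_2^j$ may be replaced by $\delta_\perp^{ij}/2$, because $\ell_\perp$ is the only transverse vector.

Let $\pi_\mu$ be the covariant momentum in the photon field, and $G=(\pi^2+z)^{-1}$. The Dirac determinant equals $\det(\pi^2+z-\frac12\sigma\!\cdot\!F)$ on two-component spinors of either chirality. Choose the chirality on which $\sigma\!\cdot\!F$ vanishes for the photons. Expanding $-\ln\det$ in the other two fields gives
\begin{equation}
\Pi_{\mu\nu}=-4\delta_{\mu\nu}\Theta+2V_{\mu\nu}-2(q\!\cdot\!\ell\,\delta_{\mu\nu}-\ell_\mu q_\nu)\Phi,\tag{3.1}
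\end{equation}
up to an antisymmetric term which drops out of (2.2). With $\psi_q,\psi_\ell$ the two plane waves,
\[
\Theta=\Tr\psi_q\psi_\ell G,\quad \Phi=\Tr\psi_qG\psi_\ell G,\quad
V_{\mu\nu}=\Tr\{\pi_\mu,\psi_q\}G\{\pi_\nu,\psi_\ell\}G,
\]
all taken at order $\epsilon_1\epsilon_2$. We regulate dimensionally, with $\tilde p$ the extra components of the loop momentum.

\subsection{The Scalar Traces}

Write $\Delta(p)=p^2+z$, $\Delta_{xy}=\Delta(p-xk_1-yk_2)$, and
\[
Q=\ell-xk_1-yk_2,\quad t=Q^2,\quad \Sigma=x+y,\quad \langle\cdots\rangle=\int_0^1\!dx\int_0^1\!dy\,(\cdots).
\]
The bubble $B(t)=\int_p1/[\Delta(p)\Delta(p+Q)]$ is also written $B_{xy}$. Up to a real subtraction,
\begin{equation}
B=\int_{4z}^\infty\frac{v\,d\sigma}{\sigma+t},\qquad
\Omega\equiv-\Box_QB=\int_{4z}^\infty d\sigma\,v\;4\sigma\,\partial_\sigma^2\frac1{\sigma+t},\tag{3.2}
\end{equation}
where $v=\sqrt{1-4z/\sigma}$. The triangle and box are
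\[
C=\int_p\frac1{\Delta_{00}\Delta_{10}\Delta_{11}}=-\frac{\hat L^2}2,\qquad
X=2\int_p\frac{\Delta_{10}^{-1}+\Delta_{01}^{-1}}{\Delta(p-\ell)\Delta_{00}\Delta_{11}}.
\]

With both photons on one line,
$G=[2p_\perp^2(\Delta_{10}^{-1}+\Delta_{01}^{-1})-2]/(\Delta_{00}\Delta_{11})$. Use
\[
p_\perp^2+\tilde p^2+z=\Delta_{10}-(\Delta_{10}-\Delta_{00})(\Delta_{10}-\Delta_{11}),
\]
the same relation with $\Delta_{01}$, and $\Delta_{10}+\Delta_{01}=\Delta_{00}+\Delta_{11}+1$. The line becomes
\begin{equation}
-\frac{2(z+\tilde p^2)}{\Delta_{00}\Delta_{11}}\Big(\frac1{\Delta_{10}}+\frac1{\Delta_{01}}\Big)
+2\Big(\frac1{\Delta_{00}}+\frac1{\Delta_{11}}-\frac1{\Delta_{10}}-\frac1{\Delta_{01}}\Big).\tag{3.3}
\end{equation}
In the $k_1,k_2$ plane $\partial_\parallel^2=-4\partial_x\partial_y$. The second term of (3.3), summed over the two lines, therefore contributes $-\langle\partial_\parallel^2B\rangle$ to $\Phi$.

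With one photon on each line, combining the denominators adjacent to each photon gives
\[
4\Big\langle\int_p\frac{p_\perp\!\cdot(p+Q)_\perp}{\Delta(p)^2\Delta(p+Q)^2}\Big\rangle=-\langle\partial_\perp^2B\rangle.
\]
The two pieces form a four-dimensional Laplacian. Since $\int_p\tilde p^2/\Delta^3=-\frac12$, we obtain
\begin{equation}
\Theta=2-4zC,\qquad \Phi=\langle\Omega\rangle-2zX.\tag{3.4}
\end{equation}

\subsection{The Two Contractions}

With $\sigma_\mu,\bar\sigma_\mu$ the Weyl matrices, self-duality gives
$\bar\sigma\!\cdot\!\pi\,G\,\sigma\!\cdot\!\pi=1-z(G^{-1}-\frac12\sigma\!\cdot\!F)^{-1}$.
Take half the spin trace and use $F_{1\mu\nu}F_{2\mu\nu}=1$:
\[
\pi_\mu G\pi_\mu=1-zG-z\,(G\psi_1G\psi_2G+1\leftrightarrow2),
\]
where $\psi_{1,2}$ are the photon plane waves. Expanding the anticommutators in $V$,
\begin{align*}
V_{\mu\mu}&=2\Tr\psi_q\,\pi_\mu G\pi_\mu\,\psi_\ell G+2\Tr\psi_qG\psi_\ell\,\pi_\mu G\pi_\mu+q\!\cdot\!\ell\,\Phi\\
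&=4\Theta+(q\!\cdot\!\ell-4z)\Phi-2zX.
\end{align*}
The regulator adds nothing here: an insertion of $\tilde p^2$ vanishes in $X$ and cancels between seagulls and boxes in $\Phi$. As $2q\cdot\ell=-(a+D)$,
\begin{equation}
\Pi_{\mu\mu}=-8\Theta+2(a+D-4z)\Phi-4zX.\tag{3.5}
\end{equation}

For $V_{PP}$ define
\begin{gather*}
B_{PP}=\int_p\frac{[P\cdot(2p+Q)]^2}{\Delta(p)\Delta(p+Q)}={\rm const}+[(P\!\cdot\!Q)^2+t]\,B_T(t),\\
\int_p\frac{p_\mu}{\Delta(p)\Delta(p+Q)^2}=-Q_\mu J(t).
\end{gather*}
There are three contributions.

(i) With one photon on each line, both vertex factors are $P\cdot(2p+Q)-(x-y)/2$. The cross term is odd and vanishes, leaving $-\langle\partial_\perp^2[B_{PP}+\frac14(x-y)^2B]\rangle$.

(ii) With both photons on one line, the vertices give $N(N+1)$, where $N=P\cdot(2p-\ell)$. The second term of (3.3) then yields $-\langle\partial_\parallel^2B_{PP}\rangle+B_{10}+B_{01}$.

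(iii) In the first term of (3.3) write
$N(N+1)=u(u+1)+2P\cdot(p-\ell)(\Delta_{00}-\Delta_{11})$.
The resulting triangles are the boundary terms of $\langle(\partial_x+\partial_y)(P\!\cdot\!Q\,J)\rangle$. Using $\int_p\tilde p^2p_\mu p_\nu/\Delta^4=-\delta_{\mu\nu}/12$, the contribution is
\[
-2zu(u+1)X+8z\langle J-2(P\!\cdot\!Q)^2J'\rangle-\tfrac83.
\]

The bubble functions satisfy
\begin{gather}
zJ=\tfrac12+(\tfrac t2+z)B',\qquad 3B_T=B-\tfrac43-2(t+4z)B',\notag\\
t(t+4z)B'=-t-2z[B-B(0)].\tag{3.6}
\end{gather}
Differentiating these gives
\[
16B_T'+4tB_T''+16zJ'=-\Omega,\qquad
12B_T-16zJ-32ztJ'+\tfrac{16}3=4B+2t\Omega.
\]
Also $\Box B_{PP}=6B_T+[(P\!\cdot\!Q)^2+t](16B_T'+4tB_T'')$ and $P\cdot Q=u+\Sigma/2$. Inserting (i)--(iii) in (3.1) now yields
\begin{equation}
\Pi_{PP}=4\Theta+2z(a+D)X+\langle(x^2+y^2+2u\Sigma-2a)\,\Omega\rangle+W[B],\tag{3.7}
\end{equation}
where, by partial integration,
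\begin{align}
W[B]&=2(B_{10}+B_{01})-4\langle B\rangle-2\langle(x-y)^2\partial_x\partial_yB\rangle\notag\\
&=4(B_{10}+B_{01})-4\int_0^1\!dy\,[(1-y)(B_{1y}+B_{y1})+y(B_{0y}+B_{y0})].\tag{3.8}
\end{align}

At large $\ell$ we have $\Omega\to4/a$, $X\to4C/a$ and $W\to0$, so (3.5) and (3.7) fall off as powers. At $\ell=0$ they vanish by gauge invariance. Thus (2.2) converges for $m_c\ne0$.

\section{Exact Evaluation Of $\im K$ And ${\cal E}$}

Insert (3.5) and (3.7) in (2.2), and define
\[
h=\frac1{aD}+\frac1{a^2},\qquad
\chi=\frac{4u^2(a+D-4z)}{a^2D}=\frac{2u-4z}D+\frac{4z-2u}a+\frac{8zu+4u^2}{a^2}.
\]
Then $K=K_B+K_X$, with
\begin{align}
K_B={}&\int_\ell\Big\langle\Big[\chi+\frac{\Sigma-2}D-\frac{\Sigma+2}a+\frac{2u\Sigma}{a^2}\Big]\Omega\Big\rangle\notag\\
&+\int_\ell h\,\big\{\langle(x^2+y^2)\Omega\rangle+W[B]\big\}+8\int_\ell\Big(h-\frac{4u^2}{a^2D}\Big),\tag{4.1}\\
K_X={}&2z\int_\ell\Big[\Big(\frac4a-\chi\Big)X-8C\Big(h-\frac{4u^2}{a^2D}\Big)\Big].\tag{4.2}
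\end{align}
Each of $K_B$ and $K_X$ is ultraviolet finite. To separate them in the infrared, replace $1/a^2$ in $h$ by $1/[a(a+\lambda)]$, with $\lambda\to0$ at the end. We shall use the variable $\theta$ defined by
\[
\sigma=4z\cosh^2(\theta/2),\qquad d\theta=d\sigma/(\sigma v),
\]
so that $4z<\sigma<1$ corresponds to $0<\theta<L$.

\subsection{The Bubble Terms}

The last integral in (4.1) is real. So are the terms with the single denominator $D$, since their threshold $(1+\sqrt\sigma)^2$ exceeds $(1-x)(1-y)$.

Put $\kappa=xy$, and let a dot denote $d/d\kappa$. For a function of $\kappa$ multiplied by $1$, $\Sigma$, $\Sigma^2$ or $x^2+y^2$, the average is an integral over $0<\kappa<1$ with the respective weight
\[
-\ln\kappa,\qquad 2(1-\kappa),\qquad 1-\kappa^2-2\kappa\ln\kappa,\qquad 1-\kappa^2.
\]

{\it The first line of (4.1).} Since $-\Box(1/a)=4\pi^2\delta^4(\ell)$, we have $\int_\ell\Omega/a=4B$, with $B$ now at $t=-\kappa$. Differentiate this integral and $\int_\ell\Omega\ln a$ with respect to $xk_1+yk_2$, using $\Box\ln a=4/a$. Up to real polynomials,
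\[
\int_\ell\frac{u\Omega}{a^2}=-2\Sigma\dot B,\qquad \int_\ell\frac{u\Omega}a=\frac{\Sigma U}2,\qquad
\int_\ell\frac{4u^2\Omega}{a^2}=-8B-2U-\Sigma^2\dot U,
\]
where $d(\kappa^2U)/d\kappa=-4\kappa B$. Now $\im B=\pi v(\kappa)$. Each factor multiplying $\Omega$ therefore contributes $\int_{4z}^1v\,n(\sigma)\,d\sigma$ to $\im K/\pi$, as follows:
\[
\begin{array}{c|c|c|c}
\text{factor}&n(\sigma)&\text{coefficient in }K&\text{in }K_s\text{ at }z=0\\ \hline
1/a&-4\ln\sigma&4z-2&-2\\
\Sigma/a&8(1-\sigma)&-1&0\\
u/a^2&-4&8z&0\\
\Sigma u/a^2&-4(1+\sigma+\ln\sigma)&2&2\\
u/a&-4(1-\sigma+\sigma\ln\sigma)&-2&-4\\
4u^2/a^2&8(1-\sigma)(1+\ln\sigma)&1&1
\end{array}
\]
The last column is for Sect.~4.5. The sum for $K$ is
\begin{equation}
\rho_1=\int_{4z}^1d\sigma\,v\,[(8-16z)\ln\sigma-16(\sigma+2z)].\tag{4.3}
\end{equation}

{\it The term $1/(aD)$ in $h$.} On the cut through $a$ and $Q^2+\sigma$, the phase space is $(\kappa-\sigma)/\kappa$. There $D=(\kappa-\sigma)[\zeta/x+(1-\zeta)/y]$, with $\zeta$ uniform in $[0,1]$. Hence
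\[
\frac1\pi\im\int_\ell\frac1{aD(Q^2+\sigma)}=\frac{\ln(x/y)}{x-y}\quad\text{for }\kappa>\sigma,
\]
and it vanishes otherwise. Applying $W$ gives $8(\sigma-1-\sigma\ln\sigma)$. Averaging with $x^2+y^2$ gives
\[
\int_\sigma^1d\kappa\,[4\sqrt\kappa\,S(\kappa)-4(1-\kappa)-2(1+\kappa)\ln\kappa],
\]
where $\dot S=\ln\kappa/[2\sqrt\kappa(1-\kappa)]$ and $S(1)=0$. Apply $4\sigma\partial_\sigma^2$ as in (3.2) and add the $W$ term:
\begin{equation}
\rho_2=-8\int_{4z}^1d\sigma\,v\Big[\sqrt\sigma S+\frac{\sigma\ln\sigma}{1-\sigma}\Big]
=-\frac{16}3\int_{4z}^1d\sigma\,v\,\frac{(\sigma+2z)\ln\sigma}{1-\sigma}.\tag{4.4}
\end{equation}
The last step is a partial integration with $v\sqrt\sigma=\sqrt{\sigma-4z}$.

{\it The other term in $h$.} A Feynman parameter gives, for $\lambda\to0$,
\[
\int_\ell\frac1{a(a+\lambda)(Q^2+\sigma)}=\frac{1+\ln(\sigma/\lambda)}{\sigma-\kappa}
-\partial_\kappa\ln^2\Big(1-\frac\kappa\sigma\Big)+\frac1\kappa\ln\Big(1-\frac\kappa\sigma\Big).
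\]
Integrate over $\kappa$ with the weights $1-\kappa$ and $1-\kappa^2$. The imaginary parts, divided by $\pi$, vanish for $\sigma>1$. For $\sigma<1$ they are
\[
y_1=(1-\sigma)H+\ln\sigma,\qquad y_2=(1-\sigma^2)(H+\tfrac12)-2\sigma(1-\sigma)+\ln\sigma,
\]
with $H=\ln[(1-\sigma)^2/(\sigma\lambda)]$. Since $y_2'=2\sigma-4-2\sigma H$,
\begin{equation}
\rho_3=-\int_{4z}^1d\sigma\,[4(\sigma v)'y_2'+8vy_1]=8\beta+16z\int_0^Ld\theta\,\ln\frac{(1-\sigma)^2}\lambda.\tag{4.5}
\end{equation}

\subsection{The Box Terms}

In (4.2) integrate over $\ell$ first, in $4-2\epsilon$ dimensions. In $\overline{\rm MS}$ normalization, $\int_\ell[h-4u^2/(a^2D)]=3/\epsilon+4-\ln\lambda$. The integral of $(4/a-\chi)/\Delta(p-\ell)$ is $6/\epsilon+F_D+F_a$. With $\bar w=1-w$ and $r=P\cdot p$,
\begin{align*}
F_D&=-\int_0^1dw\,[4z+2-2w(1+r)]\ln[\bar w+wz+w\bar w(p-P)^2],\\
F_a&=-\int_0^1dw\Big\{[6-4z+2w(r-1)]\ln[w(z+\bar wp^2)]+\frac{\bar w(8zr+4wr^2)}{z+\bar wp^2}\Big\}.
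\end{align*}
The poles cancel, leaving
\begin{equation}
K_X=8z\int_p\frac{F_D+F_a-8+2\ln\lambda}{\Delta_{00}\Delta_{10}\Delta_{11}}.\tag{4.6}
\end{equation}

The $c\bar c$ cut of this integral is $\pi L$ times the numerator at $p^2=(p-P)^2=-z$, $r=-\frac12$. It is the only open cut for $F_D$, whose value there is
\begin{equation}
F_D^0=\frac72+8z-\frac1{2z}+\frac{\ln z}2+\frac{8z^2+4z-1}{4z^2}\,[(1-2z)\ln z+\beta L].\tag{4.7}
\end{equation}
For $F_a$ impose a temporary cutoff $w>w_0$. Its value on this cut is
\[
F_a^0=-4\ln w_0-\Big(\frac92-4z\Big)\ln z+\frac{13}2-8z-\frac1{2z}.
\]

$F_a$ also has its own cut, at $p^2=-\mu$ with $\mu>\mu_0=z/(1-w_0)$. Setting $w=1-z/\mu$,
\[
\varphi\equiv\frac{\im F_a}\pi=(6-4z)w+(r-1)w^2-\frac z{\mu^2}(8zr+4wr^2).
\]
Cutting $\Delta_{11}$ as well fixes $r=-(1+\mu-z)/2$ and $\Delta_{00}=z-\mu$. The phase-space integral of $1/\Delta_{10}$ equals $\theta$, where
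\[
\mu=1+z-2\sqrt z\cosh(\theta/2)=1+z-\sqrt\sigma.
\]
The two cuts of the $F_a$ term, divided by $\pi$, thus add to
\[
LF_a^0-\int_{\mu_0}^{(1-\sqrt z)^2}\frac{\varphi\,\theta\,d\mu}{\mu-z}=\int_0^LZ\,d\theta.
\]
Here $dZ/d\mu=-\varphi/(\mu-z)$ and $Z(\mu_0)=F_a^0$. For $w_0\to0$ the solution is
\[
Z=-4\ln(\mu-z)-\Big(\frac12-4z\Big)\ln\mu+10-\frac{27z}2+\frac\mu2-\frac{z(9-11z)}{2\mu}-\frac{z(1-z)^2}{2\mu^2}.
\]
Therefore
\begin{equation}
\rho_4=\frac{\im K_X}\pi=8z\Big[L(F_D^0-8+2\ln\lambda)+\int_0^LZ\,d\theta\Big].\tag{4.8}
\end{equation}

\subsection{The Sum}

Substitute $\sqrt\sigma=\xi+z/\xi$. Then $\mu=(1-\xi)(1-z/\xi)$, and $\int_0^Ld\theta$ becomes $\int_{\xi_-}^{\xi_+}d\xi/\xi$. Writing $\int$ for this integral,
\begin{gather*}
\int\ln\mu=-2{\cal D},\qquad \int\ln(1+\sqrt\sigma)={\cal D},\qquad \int\ln\sigma=T\equiv{\cal D}+\tfrac12L\ln z,\\
\int\frac{\ln\sigma}{1-\sigma}=-\frac{L^2}{2\beta},\qquad \int\mu=(1+z)L-2\beta,\qquad \int\frac1\mu=\frac{3L}{1-z},\\
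\int\frac{(1-z)^2}{\mu^2}=\frac{2\beta}z+\frac{3(1+z)L}{1-z}.
\end{gather*}
In $\rho_3+\rho_4$ the regulator $\lambda$ cancels, and $\ln(1-\sigma)-\ln(\mu-z)=\ln(1+\sqrt\sigma)$. In $\rho_1+\rho_2$ use $v\,d\sigma=d(\sigma v)-2z\,d\theta=(\sigma-4z)\,d\theta$. The results are
\begin{align*}
\rho_3+\rho_4={}&8\beta+32z{\cal D}+8z\big[L(F_D^0+\tfrac52-28z)-2\beta+(1-8z){\cal D}\big],\\
\rho_1+\rho_2={}&(\tfrac{40}3-16z)(2zL-\beta-2zT)+96z^2L\\
&+(1+2z)(\tfrac{16}3T+\tfrac83\beta L^2-8\beta).
\end{align*}
Adding them and inserting (4.7) gives (1.3).

The threshold provides a check. A $0^{++}$ pair is in a $P$-wave, so $\im K$ should vanish as $\beta^3$. The separate cuts contain terms in $\beta$, $\beta\ln2$ and $\beta\ln\beta$. All three cancel in the sum, which tends to $\im K/\pi=16(1+\ln2)\beta^3$.

\subsection{The Soft-Gluon Term}

At order $\alpha_s^0$ the gluon in (2.1) belongs to the meson, and we expand $\Pi$ in $\ell$. The first term is proportional to the field strength. By parity and rotation invariance, the only matrix element entering the CP-even amplitude is [10]
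\begin{equation}
\langle0|\bar s\,\vec\gamma\!\cdot\!g\vec E\,(1-\gamma_5)b|\bar B_s\rangle=f_BM\lambda_E^2.\tag{4.9}
\end{equation}
Its coefficient can be found with $\ell=\eta P$ and $A^0=0$, for which $\eta\vec A=-i\vec E$. Averaging over directions replaces $\Pi_{ij}$ by $\delta_{ij}\Pi_{\mu\mu}/3$. Then (2.1) gives the second term of (1.2), with ${\cal E}=-\frac13\partial_\eta\Pi_{\mu\mu}$ at $\eta=0$.

In this configuration $t=-(x-\eta)(y-\eta)$ and $a+D=2\eta+O(\eta^2)$. Also $\Delta(p-\ell)=(1-\eta)\Delta_{00}+\eta\Delta_{11}+\eta(1-\eta)$. Take $\bar B=B(-\kappa)-B(0)$ and its derivatives at $\kappa=1$. To first order,
\begin{align*}
\langle\Omega\rangle&=\omega_0+\eta\Big[\frac8{3z}-8(\bar B+\dot B)\Big],\\
X&=\frac{4\dot B}z-4\eta\Big[\frac1{6z^2}-\frac{\dot B}z+\frac{2\dot B+\ddot B}{4z^2}\Big].
\end{align*}
The first line uses $\Omega=4\,d^2(\kappa B)/d\kappa^2$. The three terms in the last bracket come from integrals with powers $(3,1,0)$, $(2,1,1)$ and $(3,1,1)$ of the denominators $(\Delta_{00},\Delta_{10},\Delta_{11})$.

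Since (3.5) vanishes at $\eta=0$, we have $z\omega_0=-\Theta-2\beta^2\dot B$. From (3.6), $\beta^2\dot B=2z\bar B-1$ and $\beta^2(2\dot B+\ddot B)=-1-2z\dot B$. The slope of (3.5) is therefore
\begin{equation}
\partial_\eta\Pi_{\mu\mu}=4\omega_0-24\dot B-\frac4{3z}=-\frac4z\Big[\Theta+2(1-z)\dot B+\frac13\Big].\tag{4.10}
\end{equation}
Inserting $\Theta=2+2z\hat L^2$ and $\dot B=-1-2z\hat L/\beta$ gives (1.4).

The limit $z\to\infty$ checks the sign and normalization of $\Pi$. The $1/z$ terms cancel in (3.7) and (4.10), leaving
\[
\Pi_{PP}\to\frac1{z^2}\Big(\frac{\vec\ell^{\,2}}9+\frac{\ell_3^2}{15}\Big),\qquad \partial_\eta\Pi_{\mu\mu}\to-\frac2{5z^2},
\]
with the third axis along the photons. Both agree with the Euler--Heisenberg Lagrangian $16\pi^2{\cal L}=2[(\vec E^2-\vec B^2)^2+7(\vec E\cdot\vec B)^2]/(45z^2)$.

\subsection{The Massless Limit}

The first part of (1.5) follows from (1.3) with $L=-\ln z-2z+O(z^2)$. The absorptive part thus survives for a massless quark, as anticipated in [4].

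For the real part, treat $K_b$ and $K_s$ separately. At $z=0$ we have $\Omega=4/t$, and (3.5) and (3.7) have at most squared-logarithmic singularities. The kernel $1/(aD)$ converges by a power in the soft and collinear regions, so $K_b$ stays finite.

In $\im K_s/\pi$, the terms with $X$ and $C$ vanish as $z$ times powers of $\ln z$, by the integrals of Sects.~4.2--4.3. At $z=0$ the six functions $n(\sigma)$ in the table integrate to $4,4,-4,-2,-1,-2$. With the last column they sum to $-10$. Adding $\rho_3\to8$ gives $\im K_s\to-2\pi$.

The spectral masses $\sigma$ and $\mu$ in $K_s$ are proportional to $z$, so its only cut is $0\le z\le1/4$. It vanishes for $z\to\infty$. Hence
\begin{equation}
K_s(z)=\frac1\pi\int_0^{1/4}\frac{\im K_s(z')\,dz'}{z-z'-i0}\sim-2\ln z,\tag{4.11}
\end{equation}
which completes (1.5).

Eq.~(30) of [4] states that these graphs factorize at $O(\alpha_s)$ into $f_B$ times a kernel independent of the spectator momentum, even for a massless loop. That kernel would contain $K(0)$, which diverges. The power counting in [4] examines collinear momenta with $\ell_\perp\sim\Lambda$, where the spectator momentum already shields the strange-quark propagator. The logarithm builds up in the range $m_b\Lambda\ll\ell_\perp^2\ll m_b^2$, which that counting leaves out. For charm the mass cuts it off, provided $m_c^2\gg m_b\Lambda$.

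\subsection{Numerical Values}

Eq.~(1.3) gives $\im K/\pi=6.17,\ 6.46,\ 6.24$ for $\beta=0.85,\ 0.80,\ 0.75$. It is thus nearly constant for $0.26<m_c/m_b<0.33$. At $z=0.09$, eq.~(1.4) gives ${\cal E}=-19.2-17.8i$. Take $f_B=230$ MeV, $C_2=1.1$, $\alpha_s=0.22$ and $m_b=4.8$ GeV. Then
\begin{equation}
\im R_{cc}\approx\Big[8.5-1.4\,\frac{\lambda_E^2}{0.1\ {\rm GeV}^2}\Big]\ {\rm MeV}.\tag{4.12}
\end{equation}
Sum rules for the non-strange meson give $\lambda_E^2=0.11\pm0.06$ GeV$^2$ [10] or $0.03\pm0.02$ GeV$^2$ [15]. Their central values give $\im R_{cc}\approx7$--$8$ MeV. This range does not include the scale ambiguity of $C_2\alpha_s$ or the omitted power corrections, which may exceed the soft-gluon term. For comparison, the $e_c^2$ share of the $D_s$ loop is $24$ MeV for point mesons [1] and $0.7$ MeV with the form factor of [3].

The other charge structures give, at leading power [6,7],
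\[
\im R_{\rm LP}=-\frac2\pi\,e_sf_B\frac{\overline m_b}{\lambda_B}\,\frac{\alpha_s}{4\pi}\,C_2\,\im r_2\approx-4.5\ {\rm MeV}.
\]
Here $\overline m_b=4.2$ GeV, $\lambda_B=0.35$ GeV is the inverse-moment parameter of the meson, and $\im r_2=-0.40$ follows from eq.~(2.38) of [7] at $z=0.09$. The annihilation term is suppressed by a power of $\Lambda/m_b$, yet it is numerically the larger one.

\section{Resume And Conclusion}

We have obtained the first non-vanishing QCD terms of CP-even charm annihilation in $B_s\to\gamma\gamma$: the two-loop absorptive part (1.3) and the soft-gluon amplitude (1.4). Within the heavy-quark expansion they include the $D_s$, $D_s^*$ and all other charmed channels. Their only hadronic inputs are $f_B$ and $\lambda_E^2$.

Even when the calculated CP-even absorptive terms are added in magnitude, they correspond to a branching ratio of only about $2\times10^{-9}$. This supports the conclusion of [3] that charm rescattering produces no large enhancement. It does not support a uniform suppression by a factor of $30$. The $e_c^2$ term is smaller than its point-hadron value by a factor of about $3$, and the total is reduced further by a partial cancellation between charge structures. The size of that cancellation is only indicative, because the $O(\alpha_s)$ power corrections to the other structures are unknown.

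Two calculations remain open: the reduction of ${\rm Re}\,K$ at the physical charm mass, and a factorization formula for the up-quark loop that absorbs the logarithm (4.11).

\end{document}
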